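\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title{Quasineutral limit of the Euler-Poisson system for ions\\ in the presence of a shock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We justify the quasineutral limit of the inviscid isothermal Euler-Poisson system for ions, in dimension one, when the limit flow contains a shock. For every ion temperature $T>0$, each piecewise smooth Euler flow with one shock of Mach number at least $M_0(T)$ is a limit of entropy solutions of the Euler-Poisson system, and $M_0(T)\to1$ as $T\to\infty$. A lower bound on the strength is needed for the shock to have an internal structure. The main step is the stability, uniform in the Debye length, of a large amplitude layer that contains a discontinuity of the ion flow.
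\end{abstract}

\maketitle

\section{Introduction}

We study ions of density $n$, velocity $u$ and temperature $T>0$, moving among electrons that obey the Maxwell-Boltzmann law. If $\phi$ is the electric potential and $\eps$ the scaled Debye length, the equations for $x\in\R$ are
\begin{equation}\label{EP}
\left\{\begin{aligned}
&\pa_tn+\pa_x(nu)=0,\\
&\pa_t(nu)+\pa_x(nu^2+Tn)=-n\,\pa_x\phi,\\
&\eps^2\pa_x^2\phi=e^\phi-n .
\end{aligned}\right.
\end{equation}
In the quasineutral limit $\eps\to0$ one expects $n=e^\phi$, together with the isothermal Euler system
\begin{equation}\label{E}
\pa_tn+\pa_x(nu)=0,\qquad \pa_t(nu)+\pa_x\big(nu^2+(1+T)n\big)=0 .
\end{equation}
Solutions of \eqref{E} form shocks, and we ask whether the limit remains valid in their presence. This is doubtful at first sight. A shock of \eqref{E} destroys energy at a rate of order one, whereas the terms neglected in \eqref{E} are purely dispersive, and smooth solutions of \eqref{EP} conserve energy.

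\medskip
For smooth limit flows, convergence was proved by Cordier and Grenier \cite{CG}. G\'erard-Varet, Han-Kwan and Rousset \cite{GHR1,GHR2} treated three-dimensional domains with walls, where Debye layers appear. We also mention \cite{HR} for the kinetic problem and \cite{WY} for smooth expanding waves. Global entropy solutions of \eqref{EP} were constructed for fixed $\eps$ by Cordier and Peng \cite{CP}. As observed in \cite[Section 5.3]{GHR1}, the relative entropy method can handle such solutions only while the limit is Lipschitz.

The work closest to ours is due to Cordier, Degond, Markowich and Schmeiser \cite{CDMS1,CDMS2}. They studied the travelling waves of two-fluid Euler-Poisson models in order to identify the admissible jumps of the quasineutral system, and found that shock profiles must be discontinuous and require strong enough shocks. Discontinuous waves of the same kind exist for the Fornberg-Whitham equation \cite{Ho}. These results concern existence only. Stability of ion-acoustic shock profiles is known when viscosity is added, for weak shocks, see \cite{DLZ,KKS,Sh}. Steady transonic shocks were shown to be stable in \cite{LRXX}, for a fixed background charge and a fixed Debye length.

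\medskip
In this paper we prove the limit from \eqref{EP} to \eqref{E} for time dependent flows with a strong shock. To our knowledge, it is the first such result for the inviscid system in which the limit is discontinuous and is not a travelling wave. It can be seen as a collisionless counterpart of the vanishing viscosity theorems of Goodman and Xin \cite{GX} and Rousset \cite{Ro}. No spectral assumption is made.

\section{Main results and strategy of the proof}

Let $I$ be an open interval. By a \emph{shock solution} we mean a weak solution $(n^0,u^0)$ of \eqref{E} on $I\times\R$, with $n^0>0$, which is smooth up to the boundary on each side of a smooth curve $x=X(t)$ and has an entropic jump there. We assume that it is constant near $x=-\infty$ and near $x=+\infty$, locally uniformly in time. After a reflection, the gas crosses the shock from left to right. With $n_\pm,u_\pm$ the traces on the curve, the mass flux and the Mach number are
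\[
J^0=n_\pm(u_\pm-\dot X)=\sqrt{(1+T)n_-n_+},\qquad
M=\frac{u_--\dot X}{\sqrt{1+T}}=\sqrt{\frac{n_+}{n_-}}>1 .
\]
We call the left side upstream and the right side downstream.

\begin{theorem}\label{thm:main}
There is a function $M_0:(0,\infty)\to(1,\infty)$, with $M_0(T)\to1$ as $T\to\infty$, such that the following holds. Let $T>0$, let $(n^0,u^0)$ be a shock solution with $M(t)\ge M_0(T)$ on $I$, and let $[t_0,t_1]\subset I$. For $\eps$ small enough, \eqref{EP} has an entropy solution $(n^\eps,u^\eps,\phi^\eps)$ on $[t_0,t_1]\times\R$, smooth on each side of a curve $x=X^\eps(t)$, such that
\[
\sup_{[t_0,t_1]}|X^\eps-X|\le C\eps,\qquad
\sup_{[t_0,t_1]}\big\|(n^\eps-n^0,\,u^\eps-u^0,\,\phi^\eps-\ln n^0)\big\|_{L^2(\R)}\le C\sqrt\eps .
\]
Moreover, these three differences are bounded pointwise by $C\big(\eps+e^{-\kappa|x-X(t)|/\eps}\big)$, for some $\kappa>0$.
\end{theorem}

Thus strong shocks are quasineutral limits at every temperature, and a shock of any given Mach number is one if the ions are hot enough. The solutions obtained are stable, and have an expansion to any order, see Theorem \ref{thm:stab}. As in \cite{GHR1}, the data are well prepared.

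\begin{remark}
The shock is resolved by a layer of width $\eps$, in which the potential rises continuously and the ions undergo a \emph{subshock}. By Lemma \ref{lem:layer}, such a layer exists for $M>M_*(T)$ and does not exist for $M<M_*(T)$, where
\[
M_*(T)=\sqrt{1+1/T}.
\]
In particular, weak shocks cannot be treated in this way, in contrast with the viscous theory. We do not settle the range $M_*(T)\le M<M_0(T)$.
\end{remark}

We use the two step scheme of \cite{GX,GHR1}: we build an accurate approximate solution, and then prove its stability. The difficulty is in the second step. The only dissipation is at the subshock, whose position is unknown. The layer produces terms of size $1/\eps$ in the energy estimate, with no sign. Finally, the electric field carries information upstream, against the supersonic flow.

We work in mass coordinates, where the Poisson equation becomes a closed equation for the total electron stress. The linearized problem is then controlled by a sum of three functionals.

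{\bf i)} The Hamiltonian in the frame of the layer has no interior source term. It is not positive upstream.

{\bf ii)} A weighted energy, with a large coefficient, controls the upstream waves. It is driven by the electric field at the subshock.

{\bf iii)} A multiplier of Morawetz type \cite{Mo}, vanishing at the subshock, controls this field through the local decay of downstream waves. It works at all temperatures thanks to the pointwise bound \eqref{key} on the layer.

The feedback loop between ii) and iii) has small gain when the ions enter the layer fast compared with the electron sound speed, which equals $1$ in our units.

Section \ref{sec:constr} contains the construction of the approximate solution, and Section \ref{sec:stab} the stability analysis. Some remarks are gathered in Section \ref{sec:rem}.

\section{Construction of shock layer approximations}\label{sec:constr}

\subsection{Mass coordinates}
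Consider a solution of \eqref{EP} with one discontinuity $X^\eps(t)$, crossed by a mass flux $J(t)$. Set
\[
\eta=\int_{X^\eps(t)}^xn\,dx',\qquad \xi=\frac\eta\eps,\qquad \tau=\frac t\eps,\qquad v=\frac1n,\qquad
\Pi=e^\phi-\frac{\eps^2}2(\pa_x\phi)^2 .
\]
A prime denotes $\pa_\xi$, and $[f]=f(0^+)-f(0^-)$. The Poisson equation gives $\pa_x\Pi=n\pa_x\phi$. Hence $\Pi'=\eps\pa_x\phi$ and $e^\phi=\Pi+\Pi'^2/2$, and \eqref{EP} becomes
\begin{equation}\label{L}
\left\{\begin{aligned}
&\pa_\tau v+Jv'-u'=0,\qquad \pa_\tau u+Ju'+(T/v+\Pi)'=0, &&\xi\ne0,\\
&J[v]=[u],\qquad J[u]+[T/v]=0,\\
&\Pi''+1=v\,(\Pi+\Pi'^2/2), &&\xi\in\R .
\end{aligned}\right.
\end{equation}
Here $\Pi$ is $C^1$ across $\xi=0$. Conversely, take a solution of \eqref{L} with $v>0$ and $\Pi+\Pi'^2/2>0$. We recover a solution of \eqref{EP} by setting
\begin{equation}\label{back}
\phi=\ln(\Pi+\Pi'^2/2),\qquad \dot X^\eps=(u-Jv)|_{\xi=0^\pm},\qquad x=X^\eps+\int_0^\eta v\,d\eta' .
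\end{equation}
Indeed, the last line of \eqref{L} implies $\phi'=v\Pi'$. This solution is entropic if $J>0$ and $[v]<0$. We write the shock solution in the same way, as $(v^0,u^0)(t,\eta)$, with $\Pi^0=1/v^0$.

\subsection{The shock layer}
A layer is a stationary solution $(V,U,P)$ of \eqref{L}, with $J=J^0$, that tends to $(1/n_\pm,u_\pm,n_\pm)$ at $\pm\infty$. We attach to it the quantities
\begin{equation}\label{coef}
\begin{gathered}
N=1/V,\qquad N_e=e^\Phi=P+P'^2/2,\qquad \theta=\Phi'=VP',\\
c^2=TN^2,\qquad \mu=J^2-c^2,\qquad a=1/N_e,\qquad b=Va .
\end{gathered}
\end{equation}
On each half line they satisfy
\begin{equation}\label{prof}
U'=JV',\qquad \mu V'=-P',\qquad \frac{N'}N=\frac\theta{J^2V^2-T},\qquad (aP'')'-bP'=V' .
\end{equation}
Since $aP''=V-a$, we also have $[aP'']=[V]$. The next lemma adapts the phase plane analysis of \cite{CDMS1,CDMS2} to Boltzmann electrons.

\begin{lemma}\label{lem:layer}
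If $M>M_*(T)$, there is a layer, depending smoothly on the end states and converging to them exponentially with all its derivatives. It satisfies $P>0$, $P'>0$, $[V]<0$, $\mu>0$ for $\xi<0$, and $\mu<0$ for $\xi>0$.

If $1<M<M_*(T)$, no entropic travelling wave of \eqref{EP} with finitely many jumps joins the two states.
\end{lemma}

\begin{proof}
We use the variable $x$, in the frame of the shock and with $\eps=1$. The speed $q=JV$ has limits $q_\pm=\sqrt{1+T}\,M^{\mp1}$, and $\Phi_\pm=\ln n_\pm$. Let $B(q)=q^2/2-T\ln q$. Then $B(q)+\Phi$ is constant between jumps, and conservation of momentum reads
\[
\tfrac12\Phi_x^2=e^\Phi+Jq+TJ/q-\mathrm{const}.
\]
Solve $B(q)+\Phi=B(q_\pm)+\Phi_\pm$ for $q$ on the branch through $q_\pm$. The right-hand side above becomes a function $\cV_\pm(\Phi)$, with
\[
\cV_\pm(\Phi_\pm)=0,\qquad \frac{d\cV_\pm}{d\Phi}=e^\Phi-\frac Jq,\qquad \frac{d^2\cV_\pm}{d\Phi^2}(\Phi_\pm)=n_\pm\Big(1-\frac1{q_\pm^2-T}\Big).
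\]
If $M<M_*$, then $T<q_+^2<T+1$, so $\Phi_+$ is a strict local maximum of $\cV_+$. A wave tending to the right state is then constant after its last jump. But $q^2<T$ behind an entropic jump, which is a contradiction.

Let now $M>M_*$, that is $q_+^2<T$. We look for a jump from $q_l=\sqrt TM_i$ to $q_r=\sqrt T/M_i$. The two branches give the same potential $\Phi_0$ at the jump if and only if
\begin{equation}\label{Mi}
Tf(M_i)=(1+T)f(M),\qquad f(y)=\tfrac12(y^2-y^{-2})-2\ln y .
\end{equation}
The function $f(y)/y^2$ vanishes at $y=1$ and increases for $y>1$. So \eqref{Mi} has a unique solution, and $M<M_i<M_*M$. This yields $q_l<q_-$, $q_r<q_+$ and $\Phi_-<\Phi_0<\Phi_+$.

On $[\Phi_0,\Phi_+)$ we have $J/q>n_+>e^\Phi$, hence $\cV_+>0$. In particular $\cV_-(\Phi_0)=\cV_+(\Phi_0)>0$. On the upstream branch, $\ln(qe^\Phi/J)$ equals $(1+T)\ln q-q^2/2$ up to a constant, and is thus concave in $q$. Therefore $d\cV_-/d\Phi$ is first positive and changes sign at most once, so that $\cV_->0$ on $(\Phi_-,\Phi_0]$. Both $\Phi_\pm$ are nondegenerate minima. The layer is obtained by solving $\Phi_x=\sqrt{2\cV_\pm(\Phi)}$ from $\Phi(0)=\Phi_0$. Finally $P'=\Phi_x>0$, whence $P>n_-$.
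\end{proof}

\subsection{Higher order terms}
From now on, $(V,U,P)(t,\xi)$ is the layer associated with the shock at time $t$.

\begin{proposition}\label{prop:app}
Assume $M>M_*$ on $I$, and let $K\ge2$. On any compact subinterval of $I$ there is an approximate solution
\begin{gather*}
(v_a,u_a,\Pi_a)=\sum_{i=0}^K\eps^i\Big((v^i,u^i,\Pi^i)(t,\eps\xi)+(V^i,U^i,P^i)(t,\xi)\Big)+O(\eps^{K+1}),\qquad
J_a=\sum_{i=0}^K\eps^iJ^i(t),
\end{gather*}
with the following properties.

{\bf i)} All terms are smooth on each half line. For $i\ge1$, the outer terms $(v^i,u^i,\Pi^i)$ are compactly supported in $\eta$. The inner terms $(V^i,U^i,P^i)$ decay exponentially with all derivatives, and $(V^0,U^0,P^0)$ is the layer minus its end states.

{\bf ii)} The last line of \eqref{L} holds exactly. The two evolution equations hold up to errors $R_1,R_2$, and the jump conditions up to errors $R_3,R_4$, where for all $j,k$
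\[
\|\pa_\tau^j\pa_\xi^kR_{1,2}\|_{L^2(\R\setminus\{0\})}\le C\eps^{K+1/2},\qquad |\pa_\tau^jR_{3,4}|\le C\eps^{K+1}.
\]
\end{proposition}

\begin{proof}
Write formally $v=v^{out}+V^{in}$, and likewise for $u$ and $\Pi$. We ask the outer series to solve the differential equations of \eqref{L} on each half line. Subtracting, and integrating from $\pm\infty$, we get
\begin{equation}\label{inner}
JV^{in}-U^{in}=-\eps\pa_t\int_{\pm\infty}^\xi V^{in},\qquad
JU^{in}+\frac Tv-\frac T{v^{out}}+P^{in}=-\eps\pa_t\int_{\pm\infty}^\xi U^{in}.
\end{equation}
Given \eqref{inner} and $[\Pi]=0$, the jump conditions are equivalent to
\begin{equation}\label{outjump}
[Jv^{out}-u^{out}]=-\eps\pa_t\int_\R V^{in},\qquad
\Big[Ju^{out}+\frac T{v^{out}}+\Pi^{out}\Big]=-\eps\pa_t\int_\R U^{in}.
\end{equation}
At order zero these are solved by the shock solution and the layer. Let $i\ge1$, and suppose that all terms of lower order are known.

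The outer Poisson equation gives $\Pi^i=-v^i/(v^0)^2$ plus known terms. The right-hand sides of \eqref{outjump} are known at order $i$. So $(v^i,u^i,J^i)$ solves the linearization at the shock solution of \eqref{E} and of its Rankine-Hugoniot conditions, with known sources. This problem is well-posed, since one-dimensional isothermal shocks satisfy Majda's stability condition \cite{Ma,Me,IL}. To avoid compatibility conditions, we work on a slightly larger time interval, cut off the sources near its left end, and take zero data. Finite speed of propagation gives the compact support.

Next, expand the outer terms at $\eta=0^\pm$ in \eqref{inner} and in the Poisson equation. At order $i$, the quantities
\[
J^0V^i-U^i,\qquad \mu V^i+P^i,\qquad (aP^{i\prime})'-bP^i-V^i
\]
are equal to known, exponentially decaying functions. Thus $(aP^{i\prime})'-(b-1/\mu)P^i$ is known on each half line, and the $C^1$ matching of $\Pi$ prescribes $[P^i]$ and $[P^{i\prime}]$. The limits of $b-1/\mu$ at $\pm\infty$ are positive. Hence each half line carries an exponentially decaying solution, unique up to a multiple of $P'$, see \eqref{prof}. The two multiples are determined by a linear system whose determinant is $\pm P'(0)[aP'']=\pm P'(0)[V]\ne0$.

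After truncation at order $K$, we remove the remaining $O(\eps^{K+1})$ jump of $\Pi_a'$ by a corrector with compact support in $\xi$. We then define $v_a=(1+\Pi_a'')/(\Pi_a+\Pi_a'^2/2)$, which changes $v_a$ by $O(\eps^{K+1})$. All errors are $O(\eps^{K+1})$, and they are either exponentially decaying or supported in $|\xi|\le C/\eps$. This gives ii).
\end{proof}

\section{Stability estimates}\label{sec:stab}

Let $S=\sqrt{1+T}\,M$ be the speed at which the ions enter the layer. Fix any $T_1>0$ and $M_1>1$. We shall find $S_1=S_1(T_1,M_1)$ such that all the statements of this section hold when
\begin{equation}\label{regime}
T\ge T_1,\qquad M\ge M_1,\qquad S\ge S_1 .
\end{equation}
Since $S\ge M$, the choice $T_1=T$, $M_1=2$ gives a finite $M_0(T)$. Since $S\ge\sqrt T$, the choice $T_1=1$, with $M_1$ close to $1$, shows that we may take $M_0(T)\to1$.

We write solutions of \eqref{L} as
\[
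(v,u,\Pi,J)=(v_a+w,\ u_a+z,\ \Pi_a+\pi,\ J_a-s),
\]
and, with $\|\cdot\|$ the norm of $L^2(\R\setminus\{0\},d\xi)$, we set
\[
\cN^2=\sum_{j+k\le2}\|\pa_\tau^j\pa_\xi^k(w,z)\|^2 .
\]

\begin{theorem}\label{thm:stab}
Assume \eqref{regime} on $I$. Let $K\ge2$, $A>0$ and $[t_0,t_1]\subset I$. There are $\eps_0,C>0$ such that for $\eps\le\eps_0$, any piecewise smooth solution of \eqref{L} with $\cN\le A\eps^{K-1/2}$ at $t=t_0$ extends to $[t_0,t_1]$, and satisfies there $\cN\le C\eps^{K-1/2}$. Such solutions exist if $A$ is large enough.
\end{theorem}

\subsection{Bounds on the layer}
System \eqref{L} is invariant under the scaling
\[
(\xi,\tau,v,u,\Pi,J)\mapsto(\lambda^{1/2}\xi,\ \lambda^{-1/2}\tau,\ v/\lambda,\ u,\ \lambda\Pi,\ \lambda J).
\]
We use \emph{upstream units}, where $n_-=1$ and $J=S$, and \emph{downstream units}, where $n_+=1$ and $J=S/M^2=\sqrt{1+T}/M$. One passes from the first to the second with $\lambda=M^{-2}$.

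In this paragraph and in \S\ref{sec:up}--\ref{sec:down}, the positive constants $C,\kappa$ depend only on $T_1,M_1$, and $o(1)$ refers to $S\to\infty$. When $S$ is large, $T$ or $M$ is large. It follows that, in downstream units,
\begin{equation}\label{subsonic}
T-J^2\ge\kappa T,\qquad\text{and}\qquad T-J^2\ge\tfrac13\ \text{ if }T\ge\tfrac12 .
\end{equation}
In particular $M>M_*$. We put $\nu=-\mu=c^2-J^2$ on $\xi>0$.

\begin{lemma}\label{lem:bounds}
{\bf i)} For $\xi>0$, in downstream units, $N$ decreases, and
\begin{gather*}
1\le N\le\frac{1+T+J^2}T,\qquad 1\le a\le\min(e,N^T),\qquad \min(\nu,\nu b)\ge T-J^2,\qquad
\theta+T|V'|\le Ce^{-\kappa\xi},
\end{gather*}
\begin{equation}\label{key}
\xi\,\theta(\xi)\le\min\big(\tfrac12,\sqrt T\big).
\end{equation}

{\bf ii)} For $\xi<0$, in upstream units, $1\le N\le1+o(1)$, $J-c\ge\kappa S$, and
\[
0\le N'\le\frac{C\theta}{S^2},\qquad \theta^2\le2N_e\le C+\frac C{(|\xi|+1/M)^2}.
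\]
For $\xi\le-1$ we have $\theta+(N_e-1)+(N-1)\le Ce^{\xi/2}$. Finally $|[V]|\ge\kappa$.
\end{lemma}

\begin{proof}
i) By \eqref{prof}, $d\ln N/d\Phi$ lies between $-1/(\kappa T)$ and $-1/T$. This gives $a\le N^T$. Conservation of momentum reads
\begin{equation}\label{mom}
T(N-1)=y+J^2(1-V),\qquad y:=1-P\in(0,1),
\end{equation}
and gives the bound on $N$. Since $P'=\Phi_x$, we have
\[
e^\Phi>\tfrac12P'^2=\int_\Phi^0(N-e^\Phi)\,d\Phi\ge e^\Phi-1-\Phi .
\]
Hence $\Phi>-1$ and $\kappa|\Phi|\le\theta\le C|\Phi|$, which implies the exponential decay. The bounds on $\nu$ follow from $N\ge1\ge N_e$.

To prove \eqref{key}, consider $E=P'$ as a function of $y$. From $E^2/2=N_e-1+y$ we get $d(E^2/2)/dy=1-N_e/N$, which increases with $y$. So $E^2$ is convex and vanishes at $y=0$, and $E^2/y$ is nondecreasing. Therefore
\[
\xi=\int_y^{y(0)}\frac{dy'}{E(y')}\le\frac{\sqrt y}{E(y)}\int_y^1\frac{dy'}{\sqrt{y'}}=\frac{2\sqrt y(1-\sqrt y)}{E(y)} .
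\]
As $\theta=E/N$, and $N\ge1+y/T$ by \eqref{mom}, we obtain $\xi\theta\le2\sqrt y(1-\sqrt y)/(1+y/T)$. This gives \eqref{key}.

ii) Here $0<\Phi<2\ln M$, and $J^2V^2-T$ tends to $S^2-T\ge(1-M_1^{-2})S^2$ at $-\infty$. As long as $J^2V^2-T\ge\kappa S^2$, \eqref{prof} gives $\ln N\le C\Phi/S^2=o(1)$. By continuity, both bounds hold for all $\xi<0$. They imply those on $N'$ and $J-c$, and that on $[V]$ since $V(0^+)<M^{-2}$. Moreover
\[
\tfrac12N^2\theta^2=\int_0^\Phi(e^\Phi-N)\,d\Phi=(1-o(1))(e^\Phi-1-\Phi).
\]
So $\theta\ge\Phi/2$ everywhere, and $\theta\ge\kappa e^{\Phi/2}$ where $\Phi\ge1$. In the latter region, integration gives $|\xi|\le Ce^{-\Phi/2}$, and we also have $1/M\le e^{-\Phi/2}$. This is the bound on $N_e$. It shows that $\Phi\le1$ for $\xi\le-C$, and then $\Phi'\ge\Phi/2$ gives the decay.
\end{proof}

\subsection{$L^2$ estimate for the linearized equations}
We consider the system
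\begin{equation}\label{lin}
\left\{\begin{aligned}
&\pa_\tau w+Jw'-z'=sV'+f_1,\qquad \pa_\tau z+Jz'-(c^2w)'+\pi'=sJV'+f_2,&&\xi\ne0,\\
&J[w]-[z]=s[V]+g_1,\qquad J[z]-[c^2w]=sJ[V]+g_2,\\
&(a\pi')'-b\pi=w,&&\xi\in\R .
\end{aligned}\right.
\end{equation}
The coefficients $J(\tau)$ and $c^2,a,b$ are now perturbations of those of the layer at time $t=\eps\tau$, which we temporarily mark with a bar. We assume that $c^2,a,b$ stay in a compact subset of $(0,\infty)$, and that for $k\in\{c^2,a,b\}$ and $\xi\neq0$,
\begin{equation}\label{hyp}
|J-\bar J|+|\pa_\tau J|+|(k-\bar k)(0^\pm)|+|(k-\bar k)'|+|\pa_\tau k|\le C_0\eps .
\end{equation}

\begin{proposition}\label{prop:lin}
Assume \eqref{regime} and \eqref{hyp}, with $t$ in a compact subinterval of $I$ and $\eps$ small. There is a quadratic form $\cL$, depending on $\tau$ and uniformly equivalent to $\|(w,z)\|^2$, such that smooth solutions of \eqref{lin} satisfy
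\[
\frac{d\cL}{d\tau}+\kappa s^2\le C\eps\|(w,z)\|^2+C\|f\|\,\|(w,z)\|+C|g|^2,
\]
with $C,\kappa>0$ independent of $\eps$.
\end{proposition}

The growth rate is $O(\eps)$ in $\tau$, hence $O(1)$ in $t$. The proof occupies \S\ref{sec:func}--\ref{sec:concl}.

\subsubsection{The functional}\label{sec:func}
Let $L$ and $\Lambda_0$ be large constants, and $\kappa_0$ a small one. For $\xi<0$ we set, in upstream units,
\[
\omega=e^{\xi/4}\Big(1+\frac M{(1+M|\xi|)^2}\Big),\qquad \alpha=1-\frac1{10}\int_{-\infty}^\xi\omega\in[\tfrac12,1].
\]
For $\xi>0$ we set, in downstream units,
\[
\rho=e^{-\xi/L},\qquad \beta=\beta_0L(1-\rho),\qquad \beta_0=\kappa_0\sqrt T/L .
\]
In other units, $\alpha$ is treated as an invariant and $\beta$ scales like $J$. The $\tau$-derivatives of these weights are $O(\eps)$. We also put
\[
\gamma=0\ \text{ if }T\ge\tfrac12,\qquad \gamma=1-\tfrac12\sqrt T\ \text{ if }T<\tfrac12 .
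\]
Let $\chi=\chi(\eps\xi)\in[0,1]$ be a cut-off, equal to $1$ for $|\eps\xi|\le r/2$ and to $0$ for $|\eps\xi|\ge r$, with $r$ small.

We need two auxiliary fields, which both vanish at $\xi=0$:
\[
(\bar a\pi_1')'-\bar b\pi_1=w\quad(\xi>0),\qquad (a_o\pi_o')'-b_o\pi_o=w\quad(\xi<0).
\]
Here $a_o=a-\bar a+\bar a(-\infty)$ and $b_o=b-\bar b+\bar b(-\infty)$ are the coefficients with the layer removed. They are bounded below, and their derivatives are $O(\eps)$. With $m=z-Jw$ and $G_1=\bar a\pi_1'$, we define
\begin{align*}
\cH&=\frac12\int_\R\big(z^2+c^2w^2+a\pi'^2+b\pi^2\big)-J\int_\R\chi zw,\\
\cE&=\frac12\int_{-\infty}^0\big(\alpha(z^2+c^2w^2)+a_o\pi_o'^2+b_o\pi_o^2\big),\\
\cM&=\int_0^\infty\chi\beta zw+\frac\gamma2\int_0^\infty\beta'mG_1,
\end{align*}
and $\cL=\cH+\Lambda_0M^2\cE+\cM$.

For $r$ small, on the support of $\chi$ we have $J/c\le CM$ upstream, and $|\beta-J|\le(1-\kappa)c$ downstream. The last term of $\cM$ is at most $C\kappa_0\|(z,cw)\|^2$. So $\cL$ is equivalent to $\|(w,z)\|^2$ if $\Lambda_0$ is large and $\kappa_0$ is small, depending only on $T_1,M_1$.

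\subsubsection{Time derivatives}
We first take $f=0$ and $g=0$. We write $\simeq$ for equality up to $O(\eps)$ times the sum of $\|(w,z)\|^2$, $s^2$ and the squares of the traces of $(w,z)$. With $\mu=J^2-c^2$ and $R=2Jm+\mu w$, system \eqref{lin} gives
\begin{equation}\label{mw}
\pa_\tau w=m'+sV',\qquad \pa_\tau m=-(R+\pi)'-(\pa_\tau J)w,\qquad [m]=-s[V],\qquad [R]=0 .
\end{equation}
Expressing $w\pi'$ by the elliptic equation, we also find
\begin{equation}\label{zw}
2\pa_\tau(zw)=\big(m^2-\mu w^2+b\pi^2-a\pi'^2\big)'+(c^2)'w^2-a'\pi'^2-b'\pi^2+2sV'(m+2Jw).
\end{equation}

Let $\bar\pi,\bar\pi_o$ solve the problems defining $\pi,\pi_o$, with the coefficients of the layer and with their limits at $-\infty$, respectively. For any fixed $\delta>0$,
\begin{equation}\label{freeze}
\|e^{-\delta|\xi|}(\pi-\bar\pi)\|_{H^1(\R)}+\|e^{\delta\xi}(\pi_o-\bar\pi_o)\|_{H^1(\R_-)}+\|(\pi-\pi_o)-(\bar\pi-\bar\pi_o)\|_{H^1(\R_-)}\le C\eps\|w\| .
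\end{equation}
The first two bounds are weighted energy estimates, as the coefficients differ by $O(\eps(1+|\xi|))$. For the third one, $e_o=\pi-\pi_o$ solves
\[
(ae_o')'-be_o=\big((a_o-a)\pi_o'\big)'-(b_o-b)\pi_o,\qquad e_o(0)=\pi(0),
\]
where $a_o-a$ and $b_o-b$ decay exponentially. The function $\bar e_o=\bar\pi-\bar\pi_o$ solves the analogous problem, with the same differences of coefficients. So $e^{\delta|\xi|}\bar e_o$ is $O(\|w\|)$ in $H^1$ for small $\delta$. It follows that $e_o-\bar e_o$ solves an elliptic problem whose source in $H^{-1}$ and boundary value are $O(\eps\|w\|)$.

\medskip
{\bf i)} We have $\cH=\frac12\int(m^2-\mu w^2+a\pi'^2+b\pi^2)+J\int(1-\chi)zw$. By \eqref{zw}, the derivative of the last term is $\simeq0$. Since the derivative of $\frac12\int(a\pi'^2+b\pi^2)$ is $\simeq-\int\pi\pa_\tau w$, \eqref{mw} yields
\[
\frac{d\cH}{d\tau}\simeq\big[Jm^2+(\mu w+\pi)m\big]-s\int(\mu w+\pi)V' .
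\]
By \eqref{prof} and Green's formula,
\[
\int(\bar\mu w+\bar\pi)V'=\int(\bar\pi V'-P'w)=-\bar\pi(0)[\bar aP'']=-\bar\pi(0)[V].
\]
The terms containing $\pi(0)$ thus cancel. With $m_\pm=m(0^\pm)$,
\begin{equation}\label{dH}
\frac{d\cH}{d\tau}\simeq\dot\cH:=-Jm_+^2+R(0)m_++Jm_-^2-R(0)m_- .
\end{equation}

{\bf ii)} Let $\cF=\frac J2(z^2+c^2w^2)-c^2wz$ be the flux of the ion energy. The derivative of the field part of $\cE$ is
\[
\simeq-\int_{-\infty}^0\pi_o\pa_\tau w\simeq\int_{-\infty}^0(z\pi_o'-sV'\pi_o)-\tfrac J2a_o\pi_o'(0)^2 .
\]
Dropping the last term, we bound $d\cE/d\tau$, up to the same errors, by
\begin{equation}\label{dE}
\dot\cE:=-\alpha\cF(0^-)+\int_{-\infty}^0\Big(\alpha'\cF+\tfrac12\alpha J(c^2)'w^2-z(\alpha\pi'-\pi_o')+sV'\big(\alpha(Jz+c^2w)-\pi_o\big)\Big).
\end{equation}

{\bf iii)} As $\beta(0)=0$, \eqref{mw} and \eqref{zw} give $d\cM/d\tau\simeq\dot\cM$, where
\begin{equation}\label{dM}
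\begin{aligned}
2\dot\cM:={}&-\int_0^\infty\beta'\big(m^2+\nu w^2+b\pi^2-a\pi'^2\big)+\int_0^\infty\beta\big((c^2)'w^2-a'\pi'^2-b'\pi^2\big)\\
&+2s\int_0^\infty\beta V'(m+2Jw)\\
&+\gamma\Big(\big(\beta'G_1(R+\pi)\big)(0^+)+\int_0^\infty(\beta'G_1)'(R+\pi)+\int_0^\infty\beta'm\,\bar a\pi_2'\Big).
\end{aligned}
\end{equation}
Here $\pi_2$ solves $(\bar a\pi_2')'-\bar b\pi_2=m'+sV'$ on $\xi>0$, with $\pi_2(0)=0$.

\medskip
Note that $\alpha\pi'-\pi_o'=\alpha(\pi-\pi_o)'+(\alpha-1)\pi_o'$. Apart from $z(\pi-\pi_o)'$, every integrand in \eqref{dE} and \eqref{dM} carries an exponentially decaying weight, up to $O(\eps)$. By \eqref{hyp} and \eqref{freeze}, we may therefore replace all coefficients and fields by their barred versions, with errors $\simeq0$. \emph{We do so, and drop the bars.} It remains to prove an inequality at fixed time, in terms of
\[
D_0=(z^2+c^2w^2)(0^-),\qquad D_-=\int_{-\infty}^0\omega(z^2+c^2w^2),\qquad D_+=\int_0^\infty\rho(m^2+Tw^2).
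\]
We compute $D_-$ in upstream units and $D_+$ in downstream units. The quantities $z$, $m$, $cw$ and $Jw$ do not depend on the units.

\subsubsection{The upstream region}\label{sec:up}
We use upstream units, so that $\pi_o''-\pi_o=w$. Set $G=a\pi'$ and $W^2=\int_{-\infty}^0e^{\xi/4}w^2$. Then $W^2\le D_-/T$.

\begin{lemma}\label{lem:field}
Any $H^1$ solution of $(a\pi')'-b\pi=w$ on $\R_-$ satisfies
\[
\int_{-\infty}^0\frac{(\alpha\pi'-\pi_o')^2}\omega\le CM^2G(0)^2+CM(1+\ln M)W^2,\qquad |\pi(0)|\le CM(|G(0)|+W).
\]
\end{lemma}

\begin{proof}
A weighted energy estimate gives $\int e^{\xi/4}(\pi_o^2+\pi_o'^2+\pi_o''^2)\le CW^2$. Hence $|\pi_o|+|\pi_o'|\le CWe^{-\xi/8}$. On $[-1,0]$ we also have $|\pi_o|\le CW|\xi|$ and $|\pi_o'-\pi_o'(0)|\le CW|\xi|^{1/2}$.

Let $d=G-\pi_o'$ and $p=-b'/b\in[0,2\theta]$. Then $d'=b\pi-\pi_o$, and
\[
d''+pd'-Vd=F:=-p\pi_o+(V-1)\pi_o' .
\]
By Lemma \ref{lem:bounds}, $|F|\le CWe^{3\xi/8}$. Choose $\xi_0\le C$ such that $p\le1$ for $\xi\le-\xi_0$. Since $V\ge2/3$, the function $\Sigma=\min(1,e^{3(\xi+\xi_0)/8})$ satisfies $\Sigma''+p\Sigma'-V\Sigma\le-\kappa\Sigma$ in the sense of distributions. The maximum principle gives
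\[
|d|\le C(|G(0)|+W)e^{3\xi/8}.
\]
Next, $(d'/b)'=(F+Vd)/b$, so that
\[
d'(\xi)=b(\xi)\int_{-\infty}^\xi\frac{F+Vd}b .
\]
As $b$ decreases, $|d'|\le C(|G(0)|+W)$. Since $\pi(0)=d'(0)/b(0)$ and $\int e^{3\xi/8}/b\le CM$, we get the bound on $\pi(0)$.

For $\xi\le-1$, write $\alpha\pi'-\pi_o'=(\alpha-1)\pi_o'+\alpha\big((N_e-1)\pi_o'+N_ed\big)$. As $1-\alpha\le Ce^{\xi/4}$, this region contributes at most $C(G(0)^2+W^2)$. On $[-1,0]$ we have $\pi'=N_eG$, with $|G|\le C|G(0)|+CW|\xi|^{1/2}$ and $N_e\le CM\omega$. The contribution is then at most
\[
CW^2+CM\int_{-1}^0N_e\big(G(0)^2+W^2|\xi|\big)\le CM^2G(0)^2+CM(1+\ln M)W^2 .\qedhere
\]
\end{proof}

We now bound the field at the subshock, in downstream units. This multiplies $G$ by $M$ and $\pi$ by $M^{-2}$. By linearity and Lemma \ref{lem:field},
\[
\pi(0)=\varkappa\,G(0)+O(W/M),\qquad 0\le\varkappa\le CM^{-2}.
\]
The sign of $\varkappa$ comes from $\pi(0)G(0)=\int_{\R_-}(a\pi'^2+b\pi^2)$ when $w=0$. On $\xi>0$ we have $\pi=\pi_1+\pi(0)\psi$, where $\psi$ is the decaying homogeneous solution with $\psi(0)=1$, and $-C\le(a\psi')(0)\le0$. Hence
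\[
\big(1+\varkappa|(a\psi')(0)|\big)G(0)=G_1(0)+O(W/M).
\]
For $L\ge C$, a weighted energy estimate gives
\begin{equation}\label{pi1}
G_1(0)^2+\int_0^\infty\rho(\pi_1^2+\pi_1'^2+G_1'^2)\le C\int_0^\infty\rho w^2 .
\end{equation}
We conclude that
\begin{equation}\label{G0}
G(0)^2+M^2\pi(0)^2\le\frac CT(D_++D_-)\qquad\text{(downstream units).}
\end{equation}

We return to upstream units and estimate \eqref{dE}. Since $\cF\ge\frac12(J-c)(z^2+c^2w^2)$, the first two terms are at most $-\kappa S(D_0+D_-)$. Lemma \ref{lem:bounds} gives $\theta\le CM^{1/2}\omega$ and $\int\theta^2/\omega\le CM$. So the third term is at most $CM^{1/2}S^{-1}D_-$. As $|s|\le C|[m]|$, the last term is at most $CM^{1/2}S^{-1}|[m]|D_-^{1/2}$. By Lemma \ref{lem:field} and \eqref{G0}, the fourth term is at most
\[
CD_-^{1/2}\big(D_++M(1+\ln M)D_-\big)^{1/2}.
\]
Since $M\le S$, Young's inequality gives, for $S$ large,
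\begin{equation}\label{Eest}
\dot\cE\le-\kappa S(D_0+D_-)+CS^{-1}D_++CMS^{-3}[m]^2 .
\end{equation}
The time derivative of an energy scales like $\lambda$. Thus the right-hand side of \eqref{Eest} also bounds $M^2\dot\cE$ in downstream units.

\subsubsection{The downstream region}\label{sec:down}
We use downstream units. We claim that for $L$ large, depending only on $T_1,M_1$, and for $S$ large,
\begin{equation}\label{Mest}
\dot\cM\le\beta_0\Big(-\kappa D_++CS^{-1/2}(D_++D_-)+CS^{-3}[m]^2\Big)+CS^{1/2}D_0 .
\end{equation}
Call \emph{admissible} the terms bounded by the positive part of this right-hand side, or by $C\beta_0D_+/L$.

We have $|s|\le CM^{-2}|[m]|$, $J\le\sqrt T$ and $M^2T\ge\kappa S^2$. So the terms of \eqref{dM} that contain $s$, including the one hidden in $\pi_2$, are at most $C\beta_0S^{-2}|[m]|D_+^{1/2}$. They are admissible. By \eqref{pi1} and \eqref{G0}, replacing $\pi$ by $\pi_1$ costs at most $C\beta_0(MT)^{-1}(D_++D_-)$. This is admissible, as $MT\ge\kappa S$.

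Next, $(c^2)'\le0$, $-a'=\theta a$ and $-b'\le\theta b$. By \eqref{key} and the decay of $\theta$,
\[
\beta\theta\le\sigma\beta',\qquad \sigma:=\min\big(\tfrac12,\sqrt T\big)+C/L .
\]
Thus the first line of \eqref{dM} is at most
\[
-\beta_0\int\rho\big(m^2+\nu w^2+(1-\sigma)b\pi_1^2-(1+\sigma)a\pi_1'^2\big),
\]
up to admissible terms.

The third line of \eqref{dM} is present only if $T<1/2$. In that case $M\ge\kappa S$ and $J\le C/S$. Computing $R(0)$ on the upstream side, where $J\le CMc$, we get
\begin{equation}\label{traces}
|m_-|\le CMD_0^{1/2},\qquad |R(0)|\le CJMD_0^{1/2};
\end{equation}
these two bounds hold for all $T$. As $JM\le C$ here, the boundary term is admissible. Since $G_1'=w+b\pi_1$ and $R=2Jm-\nu w$, the next term is
\[
\gamma\beta_0\int\rho(w+b\pi_1)(\pi_1-\nu w),
\]
up to admissible terms. Finally, we test the equation for $\pi_2$ (with $s=0$) against $\rho\pi_2$, and use $a\ge1$. This gives $\int\rho a\pi_2'^2\le(1+C/L)\int\rho m^2$. As $a$ decreases, the last term is at most $\gamma\beta_0\sqrt{a(0)}\int\rho m^2$, up to admissible terms.

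We eliminate $\pi_1'$ by the identity $\int\rho(a\pi_1'^2+b\pi_1^2+\pi_1w)=O(D_+/L)$. Up to admissible terms, we obtain in all cases
\begin{equation}\label{form}
2\dot\cM\le-\beta_0\int_0^\infty\rho\Big(\big(1-\gamma\sqrt{a(0)}\big)m^2+(1+\gamma)\nu w^2+(2-\gamma)b\pi_1^2+\ell\,\pi_1w\Big),
\end{equation}
where $\ell=1-\gamma+\sigma+\gamma\nu b$. We have $(1+\gamma)(2-\gamma)\ge2$ and $\nu\ge\kappa T$. So \eqref{Mest} follows, for $L$ large, once we know that
\[
\gamma\sqrt{a(0)}\le1-\kappa,\qquad \ell^2\le(1-\kappa)\,8\nu b .
\]

If $T\ge1/2$, then $\gamma=0$ and $\ell^2\le9/4+C/L$, while $8\nu b\ge8/3$ by \eqref{subsonic}.

If $T<1/2$, then $J=o(1)$. Lemma \ref{lem:bounds} and the inequality $\ln(1+y)\le\sqrt y$ give $a(0)\le e^{\sqrt T}+o(1)$. The first condition holds because $(1-y)e^y<1$ for $y=\sqrt T/2\ge\sqrt{T_1}/2$. Next, $\nu b\le TNa\le(1+T+J^2)a(0)$, so that
\[
\gamma\sqrt{\nu b}\le\sqrt{1+T+J^2}\le\tfrac54 .
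\]
Moreover $1-\gamma+\sigma\le\frac32\sqrt T+C/L$ and $\nu b\ge T-o(1)$. Altogether
\[
\ell\le\big(\tfrac{11}4+o(1)+C/L\big)\sqrt{\nu b},
\]
and $11/4<\sqrt8$. This proves \eqref{Mest}.

\subsubsection{End of the proof of Proposition \ref{prop:lin}}\label{sec:concl}
In downstream units $J=S/M^2$, so \eqref{dH} and \eqref{traces} give
\[
\dot\cH\le-\frac S{2M^2}m_+^2+CSD_0 .
\]
We add \eqref{Mest} and $\Lambda_0$ times \eqref{Eest}. We fix $L$ and $\kappa_0$, and then $\Lambda_0$ so large that $\kappa\Lambda_0SD_0$ dominates $CSD_0$. Note that $\kappa_0\sqrt{T_1}/L\le\beta_0\le S/M$. The terms in $[m]^2$ are therefore at most
\[
C\Lambda_0M^{-2}[m]^2\le C\Lambda_0\big(M^{-2}m_+^2+D_0\big).
\]
Each remaining positive term is smaller than the corresponding negative one by a factor $o(1)$. So there is $S_1(T_1,M_1)$ such that, under \eqref{regime},
\begin{equation}\label{diss}
\dot\cH+\Lambda_0M^2\dot\cE+\dot\cM\le-\kappa\Big(\frac S{M^2}m_+^2+SD_0+SD_-+\beta_0D_+\Big).
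\end{equation}

From here on, constants may depend on the shock solution. By \eqref{mw} and \eqref{G0}, the right-hand side of \eqref{diss} controls $s^2$, all the traces of $(w,z)$, and the traces of the frozen fields. It absorbs the corresponding $O(\eps)$ errors. A source $f$ adds $O(\|f\|\|(w,z)\|)$ to $d\cL/d\tau$, since $\cL$ is a bounded form. A source $g$ changes $[m]$ and $[R]$ by $O(|g|)$. This adds $|g|^2$ and products of $|g|$ with quantities controlled by \eqref{diss} or by $\eps\|w\|$. Young's inequality ends the proof. \qed

\subsection{Nonlinear stability}

\subsubsection{Proof of Theorem \ref{thm:stab}}
Set $a=(\Pi_a+\Pi_a'^2/2)^{-1}$ and $b=av_a$. Since the Poisson equation holds exactly for the approximate solution, $a'=-b\Pi_a'$. The perturbation then solves
\begin{equation}\label{pert}
\left\{\begin{aligned}
&\pa_\tau w+Jw'-z'=sv_a'-R_1,\qquad \pa_\tau z+Jz'+(T/v-T/v_a+\pi)'=su_a'-R_2,\\
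&J[w]-[z]=s[v_a]-R_3,\qquad J[z]+[T/v-T/v_a]=s[u_a]-R_4,\\
&(a\pi')'-b\pi=w+a\big(w(\pi+\Pi_a'\pi')+v\pi'^2/2\big).
\end{aligned}\right.
\end{equation}
For $\cN$ small, the implicit function theorem solves the last equation for $\pi\in H^2(\R)$. The derivatives of $\pi$ of order at most two in $(\tau,\xi)$ are $O(\cN)$ in $H^2(\R\setminus\{0\})$. Thus, for fixed $\eps$, $\pi'$ is a semilinear term in a Lax shock problem for the isothermal Euler equations. The local theory \cite{Ma,Me,IL} applies: smooth compatible data give a unique piecewise smooth solution, which can be continued as long as $\cN$ remains small. It is enough to prove the estimate on an interval where $\cN\le\eps$.

On such an interval, the first jump condition gives $|s|+|\pa_\tau s|\le C(\cN+\eps^{K+1})$. The Sobolev inequality bounds $w$, $w'$ and $\pa_\tau w$ by $C\eps$. Hence $J=J_a-s$, $c^2=T/v^2$, $a$ and $b$ satisfy \eqref{hyp}.

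Choose $r'>0$ such that $J^2-c^2$ stays away from zero for $|\eps\xi|\le r'$. Let $\zeta$ be smooth, equal to $0$ near $0$ and to $1$ outside $(-r'/2,r'/2)$. We apply to \eqref{pert} the operators
\[
Z^k=\pa_\tau^{k_0}\big(\zeta(\eps\xi)\pa_\xi\big)^{k_1},\qquad |k|\le2 .
\]
Put $s_k=\pa_\tau^{k_0}s$ if $k_1=0$, and $s_k=0$ otherwise. We claim that $(Z^kw,Z^kz,s_k)$ solves \eqref{lin} with
\begin{equation}\label{sources}
\|f\|\le C\Big(\eps\cN+\sqrt\eps\sum_j|s_j|+\eps^{K+1/2}\Big),\qquad |g|\le C\Big(\eps\cN+\eps\sum_j|s_j|+\eps^{K+1}\Big).
\end{equation}
Indeed, $Z^k$ with $k\ne0$ gains a factor $\eps$ when it acts on the approximate solution, and its commutator with $\pa_\xi$ is $O(\eps)$. The terms to be checked are the following.

{\bf i)} $Z^k(T/v-T/v_a)+c^2Z^kw$ is $O(\eps\cN+\cN^2)$ in $H^1(\R\setminus\{0\})$. This also bounds its traces.

{\bf ii)} $Z^k\pi$ solves the elliptic equation of \eqref{lin}, with right-hand side $Z^kw$, up to an $L^2$ error $O(\eps\cN+\cN^2)$. It differs from the exact solution by $O(\eps\cN)$ in $H^1$, and we put the derivative of the difference in $f_2$.

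{\bf iii)} The commutators with $J$ are $O(\eps\cN)$, except for $(\pa_\tau^2s)(w',z')$ and $(\pa_\tau^2s)([w],[z])$, which are $O(\eps|\pa_\tau^2s|)$.

{\bf iv)} $(v_a',u_a')-(V',JV')$ is $O(\sqrt\eps)$ in $L^2$, and $([v_a],[u_a])-([V],J[V])$ is $O(\eps)$.

We insert \eqref{sources} in Proposition \ref{prop:lin} and sum over $k$. The terms in $s_j$ are absorbed by the left-hand side, and we get
\begin{equation}\label{high}
\frac d{d\tau}\sum_{|k|\le2}\cL(Z^kw,Z^kz)\le C\eps\cN^2+C\eps^{2K}.
\end{equation}

It remains to recover the $\xi$-derivatives for $|\eps\xi|\le r'$. There the first line of \eqref{pert} can be solved for $(w',z')$. We use it, then its $\tau$-derivative, then its $\xi$-derivative. The contribution of $\pi$ is of lower order by elliptic regularity. The contributions of $s$ and $\pa_\tau s$ are absorbed thanks to the trace inequality $|h(0^\pm)|^2\le2\|h\|\|h'\|$. This gives
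\[
\cN^2\le C\sum_{|k|\le2}\|Z^k(w,z)\|^2+C\eps^{2K+1}.
\]
The interval in $\tau$ has length $O(1/\eps)$, so \eqref{high} and the Gronwall lemma yield $\cN\le C\eps^{K-1/2}$. As $K\ge2$, this is less than $\eps/2$ for small $\eps$. The solution therefore extends to $t=t_1$.

To obtain such a solution, we take the approximate solution on an interval $[t_0-\delta,t_1]\subset I$. We multiply $R_1,\dots,R_4$ in \eqref{pert} by a smooth function of $t$, which vanishes near $t_0-\delta$ and equals $1$ on $[t_0,t_1]$, and we start from zero data. All compatibility conditions hold, the estimates are unchanged, and \eqref{L} is satisfied for $t\ge t_0$. \qed

\subsubsection{Proof of Theorem \ref{thm:main}}
Take the solution given by Theorem \ref{thm:stab} with $K=2$. It satisfies $v>0$, $\Pi+\Pi'^2/2>0$, $J>0$ and $[v]<0$. So \eqref{back}, with $X^\eps(t_0)=X(t_0)$, defines an entropy solution of \eqref{EP}.

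Along the layer, $U-J^0V$ is constant and equal to $\dot X$. Hence $\dot X^\eps=\dot X+O(\eps)$. For bounded $\eta$, the positions of the point of mass coordinate $\eta$ in the two flows differ by $O(\eps)$. The pointwise bound on bounded sets now follows from Proposition \ref{prop:app} and the Sobolev inequality, and it implies the $L^2$ bound on bounded sets. For large $|x|$, the shock solution is constant. There the differences reduce to $(w,z,\pi)$ and exponentially small terms, which are $O(\eps)$ in $L^\infty$ and in $L^2$. \qed

\section{Further remarks}\label{sec:rem}

\subsection{Energy dissipation}
The shock of \eqref{E} dissipates energy at the rate $J(1+T)f(M)$, with $f$ as in \eqref{Mi}. The ion subshock dissipates at the rate $JTf(M_i)$. Identity \eqref{Mi} says that the two rates agree. The electric field thus adjusts the strength of the subshock so that it accounts for all the dissipation of the limit flow.

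\subsection{Stability of the exact layers}
For a shock between constant states, the layer is an exact travelling wave of \eqref{EP}. The proof of Proposition \ref{prop:lin} then applies with $\chi=1$ and without the $O(\eps)$ errors. Under \eqref{regime}, solutions of the linearized equations are therefore bounded in $L^2$ for all positive times, and the perturbation $s$ of the shock speed is square integrable.

\subsection{Questions left open}
We do not know whether all the layers with $M>M_*(T)$ are stable. For $M<M_*(T)$, Lemma \ref{lem:layer} excludes a steady layer but does not identify the limit. The formation of the layer from ill-prepared data, and its stability under transverse perturbations, are not addressed here.

\begin{thebibliography}{99}
\bibitem{CDMS1} S. Cordier, P. Degond, P. Markowich, C. Schmeiser, \emph{Travelling wave analysis and jump relations for Euler-Poisson model in the quasineutral limit}, Asymptotic Anal. 11 (1995), 209--240.
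\bibitem{CDMS2} S. Cordier, P. Degond, P. Markowich, C. Schmeiser, \emph{Travelling wave analysis of an isothermal Euler-Poisson model}, Ann. Fac. Sci. Toulouse Math. (6) 5 (1996), 599--643.
\bibitem{CG} S. Cordier, E. Grenier, \emph{Quasineutral limit of an Euler-Poisson system arising from plasma physics}, Comm. Partial Differential Equations 25 (2000), 1099--1113.
\bibitem{CP} S. Cordier, Y.-J. Peng, \emph{Syst\`eme Euler-Poisson non lin\'eaire. Existence globale de solutions faibles entropiques}, RAIRO Mod\'el. Math. Anal. Num\'er. 32 (1998), 1--23.
\bibitem{DLZ} R. Duan, S. Liu, Z. Zhang, \emph{Ion-acoustic shock in a collisional plasma}, arXiv:1806.08501.
\bibitem{GHR1} D. G\'erard-Varet, D. Han-Kwan, F. Rousset, \emph{Quasineutral limit of the Euler-Poisson system for ions in a domain with boundaries}, Indiana Univ. Math. J. 62 (2013), 359--402; arXiv:1112.0164.
\bibitem{GHR2} D. G\'erard-Varet, D. Han-Kwan, F. Rousset, \emph{Quasineutral limit of the Euler-Poisson system for ions in a domain with boundaries II}, J. \'Ec. polytech. Math. 1 (2014), 343--386.
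\bibitem{GX} J. Goodman, Z. Xin, \emph{Viscous limits for piecewise smooth solutions to systems of conservation laws}, Arch. Rational Mech. Anal. 121 (1992), 235--265.
\bibitem{HR} D. Han-Kwan, F. Rousset, \emph{Quasineutral limit for Vlasov-Poisson with Penrose stable data}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016), 1445--1495.
\bibitem{Ho} G. H\"ormann, \emph{Discontinuous traveling waves as weak solutions to the Fornberg-Whitham equation}, arXiv:1802.00215.
\bibitem{IL} T. Iguchi, D. Lannes, \emph{Hyperbolic free boundary problems and applications to wave-structure interactions}, Indiana Univ. Math. J. 70 (2021); arXiv:1806.07704.
\bibitem{KKS} M.-J. Kang, B. Kwon, W. Shim, \emph{Long-time behavior towards shock profiles for the Navier-Stokes-Poisson system}, arXiv:2411.09094.
\bibitem{LRXX} T. Luo, J. Rauch, C. Xie, Z. Xin, \emph{Stability of transonic shock solutions for one-dimensional Euler-Poisson equations}, arXiv:1008.0378.
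\bibitem{Ma} A. Majda, \emph{The existence of multidimensional shock fronts}, Mem. Amer. Math. Soc. 43 (1983), no. 281.
\bibitem{Me} G. M\'etivier, \emph{Stability of multidimensional shocks}, in Advances in the theory of shock waves, Birkh\"auser, 2001, 25--103.
\bibitem{Mo} C. S. Morawetz, \emph{Time decay for the nonlinear Klein-Gordon equation}, Proc. Roy. Soc. London Ser. A 306 (1968), 291--296.
\bibitem{Ro} F. Rousset, \emph{Viscous approximation of strong shocks of systems of conservation laws}, SIAM J. Math. Anal. 35 (2003), 492--519.
\bibitem{Sh} W. Shim, \emph{Spectral stability of shock profiles for the Navier-Stokes-Poisson system}, arXiv:2601.20684.
\bibitem{WY} L. S. Wang, J. Yu, \emph{Smooth expanding planar simple waves for Euler-Poisson-Boltzmann: uniform stability and quasineutral expansion}, arXiv:2609.01589.
\end{thebibliography}

\end{document}
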